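\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\NLS}{\mathrm{NLS}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}

\title[Full-dimensional tori for NLKG: a short proof]{Full-dimensional KAM tori of the nonlinear Klein--Gordon equation and their non-relativistic limit: a short proof}
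\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cong, Li and Wu constructed full-dimensional KAM tori for the cubic Klein--Gordon equation on the circle, uniformly in the speed of light $c\ge1$. They also showed that the motions on these tori approach those of the Schr\"odinger equation, uniformly in time, as $c\to\infty$. We give a short and self-contained proof of both theorems. The tori are read off from a formal normal form, which converges because an order of vanishing doubles every two steps. The recursion still converges when the inverse small divisors are replaced by arbitrary complex numbers of the same size. The non-relativistic limit then follows from the Schwarz lemma, with no second iteration.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Consider on $\T=\R/2\pi\Z$ the nonlinear Klein--Gordon (NLKG) equation
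\begin{equation}\label{NLKG}
c^{-2}u_{tt}-u_{xx}+c^2u+V*u+\epsilon u^3=0,\qquad c\ge1,
\end{equation}
where $V*$ multiplies the $n$-th Fourier coefficient by a real number $V_n$. Let $D_c=c^{-1}(c^2-\partial_{xx}+V*)^{1/2}$. In the variable $\psi=(D_c^{1/2}u-\ii c^{-2}D_c^{-1/2}u_t)/\sqrt2$ the equation takes the Hamiltonian form
\begin{equation}\label{NLKG2}
\ii\psi_t+c^2D_c\psi+\frac\epsilon4D_c^{-1/2}\Big(D_c^{-1/2}\psi+\overline{D_c^{-1/2}\psi}\Big)^3=0 .
\end{equation}
Once the phase $e^{\ii c^2t}$ is factored out, its formal limit as $c\to\infty$ is the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
\ii\varphi_t-\tfrac12\varphi_{xx}+\tfrac12V*\varphi+\tfrac34\epsilon|\varphi|^2\varphi=0 .
\end{equation}

Almost-periodic solutions of NLS equations with external parameters were obtained by P\"oschel \cite{Pos02}, with very fast decay of the actions. Bourgain \cite{Bou} found full-dimensional tori with Gevrey decay. His theorem was recast as a counterterm theorem by Biasco, Massetti and Procesi \cite{BMP}, and Corsi, Gentile and Procesi \cite{CGP} obtained the solutions as power series in the amplitudes by a tree expansion. The wave equation was treated by Cong and Yuan \cite{CY}. Cong \cite{Con} reached the decay $e^{-r\ln^\sigma|n|}$, $\sigma>2$, which is the one used below. For polynomial decay, the subject of a question of Kuksin \cite{Kuk}, see the non-persistence result of Tong and Li \cite{TL}. For equations without parameters see \cite{BP}.

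The classical justifications of the limit \eqref{NLS} hold on bounded time intervals; see for instance \cite{MNO}. Bambusi, Belloni and Giuliani \cite{BBG} obtained convergence for all times on the circle, for quasi-periodic solutions, by making the frequencies of the two equations agree. Belloni \cite{Bel} has done the same for the complex equation. The full-dimensional case is due to Cong, Li and Wu \cite{CLW}, and we know of no other proof of it. The purpose of this paper is to reprove their two main theorems by a simpler method. No KAM theorem and no lemma from the literature is used.

\subsection{Main results}

Fix $2<\sigma\le3$, $r>1$ and $p\ge4$, and put
\[
\fl n=\max\{2^{10},|n|\},\qquad \jp n=1+|n|,\qquad w_n=\fl n^{-p}e^{-r\ln^\sigma\fl n}.
\]
We identify $\sum z_ne^{\ii nx}$ with $z=(z_n)_{n\in\Z}$ and set $\|z\|_{p'}=\sup_n|z_n|\fl n^{p'}e^{r\ln^\sigma\fl n}$. The phase space is $\mathfrak B_p=\{\|z\|_p<\infty\}$, and the actions range over
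\[
\mathcal I_0=\big\{I:\ \tfrac9{20}w_n^2\le I_n\le\tfrac{13}{20}w_n^2\ \text{ for all }n\big\}.
\]
It is convenient to let the value $c=\infty$ label equation \eqref{NLS}. Put
\begin{align*}
\lambda_n(V)&=c\sqrt{c^2+n^2+V_n},&\Omega(x)&=c\sqrt{c^2+x^2},&l_n&=\frac{c^2}{3\Omega(n)}&&(c<\infty),\\
\lambda_n(V)&=\tfrac12(n^2+V_n),&\Omega(x)&=\tfrac12x^2,&l_n&=\tfrac13&&(c=\infty).
\end{align*}
The frequency space $\Pi(c)=\prod_n[\Omega(n),\Omega(n)+l_n]$ carries the product probability measure. We write $\Pi^{\NLS}=\Pi(\infty)$ and $\Pi'(c)=\Pi(c)-c^2$. For $\omega\in\Pi(c)$, the potential $T(\omega)$ defined by $\lambda_n(T(\omega))=\omega_n$ lies in $[0,\frac79]^\Z$.

For a finitely supported $\ell\in\Z^\Z$ let $|\ell|=\sum|\ell_n|$ and $\alpha(\ell)=\sum\ell_n$. Let $n_1^*(\ell)\ge n_2^*(\ell)\ge\cdots$ be the numbers $|n|$, each repeated $|\ell_n|$ times. For integers $s\ge1$ put
\begin{equation}\label{scales}
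K_s=2^{s/2},\qquad \delta_s=s^{-\sigma/2},\qquad \eta_s=e^{-\delta_sK_s}.
\end{equation}

\begin{definition}\label{def:nr}
Let $\Lambda_s$ be the set of $\ell\neq0$ such that $|\ell|$ is even, $\sum n\ell_n=0$ and $\sum_{i\ge3}\ln^\sigma\fl{n_i^*(\ell)}\le4K_s$. Given $s_0$, the set $\Gamma(c)$ of \emph{non-resonant} frequencies consists of all $\omega\in\Pi(c)$ with
\[
|\omega\cdot\ell|\ge\eta_s\qquad\text{for all }s\ge s_0\text{ and }\ell\in\Lambda_s .
\]
\end{definition}

\begin{theorem}\label{th1}
Let $0<\gamma'\le\frac12$. There are $s_0$, $\epsilon_*>0$ and $C$, depending only on $\sigma$ and $\gamma'$, such that the following holds for every $c\in[1,\infty]$. First,
\[
\meas(\Pi(c)\setminus\Gamma(c))\le\gamma'.
\]
Second, for $0<\epsilon<\epsilon_*$ and $\omega\in\Gamma(c)$ there is an embedding $\Psi_{c,\omega}:\T^\Z\times\mathcal I_0\to\mathfrak B_p$ with this property. For each $I\in\mathcal I_0$ there is a real potential $V$ with $\|V-T(\omega)\|_\infty\le C\epsilon$ for which $\mathcal E=\Psi_{c,\omega}(\T^\Z,I)$ is an invariant torus of \eqref{NLKG2}, or of \eqref{NLS} if $c=\infty$, and:
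\begin{enumerate}
\item $\frac14w_n^2\le|z_n|^2\le4w_n^2$ for all $z\in\mathcal E$ and $n\in\Z$;
\item $t\mapsto\Psi_{c,\omega}(\theta+\omega t,I)$ is a solution for every $\theta\in\T^\Z$;
\item $\mathcal E$ is linearly stable. Precisely, there is an analytic canonical change of variables, $C\epsilon$-close to the identity, in which $\mathcal E$ is $\{|z_n|^2=I_n\ \forall n\}$ and the Hamiltonian is $\sum\omega_n|z_n|^2+G$, with $dG=0$ on this torus. Under the linearized flow the variations of the actions are constant, and those of the angles grow at most linearly.
\end{enumerate}
\end{theorem}

For the limit we use the cut-off $\cN=\cN(c)=[c^{3/8}]$ (integer part). We write $\widetilde\omega=(\omega_n)_{|n|\le\cN}$, and $\widetilde\Xi=\{\widetilde\omega:\omega\in\Xi\}$ for a set $\Xi$ of frequencies. The solutions to be compared are
\[
\psi^{\KG}_{c,\omega'}(t)=\Psi_{c,\omega'+c^2}\big((\omega'+c^2)t,I\big),\qquad
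\varphi^{\NLS}_\omega(t)=\Psi_{\infty,\omega}(\omega t,I).
\]

\begin{theorem}\label{th2}
After decreasing $\epsilon_*(\sigma,\gamma')$, the following holds for $0<\epsilon<\epsilon_*$ and $\epsilon^{-1/2}\le c<\infty$. There are sets $\Xi'(c)\subset\Gamma(c)-c^2$ and $\Xi^{\NLS}(c)\subset\Gamma(\infty)$ with $\widetilde\Xi'(c)=\widetilde\Xi^{\NLS}(c)$ and
\begin{equation}\label{meas1}
\meas(\Pi'(c)\setminus\Xi'(c))\le3\gamma',\qquad\meas(\Pi^{\NLS}\setminus\Xi^{\NLS}(c))\le3\gamma'.
\end{equation}
If $\omega'\in\Xi'(c)$, $\omega\in\Xi^{\NLS}(c)$ and $\widetilde\omega'=\widetilde\omega$, then for all $I\in\mathcal I_0$ and $a\in[0,1]$,
\begin{equation}\label{conv}
\sup_{t\in\R}\big\|e^{-\ii c^2t}\psi^{\KG}_{c,\omega'}(t)-\varphi^{\NLS}_\omega(t)\big\|_{p-4a}\le Cc^{-3a/2},
\end{equation}
where $C$ is an absolute constant.

Moreover, let $c_m\ge\max\{\epsilon^{-1/2},m^2\}$ for $m\ge1$. Then $\Xi_\infty=\bigcap_m\Xi^{\NLS}(c_m)$ satisfies
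\begin{equation}\label{meas2}
\meas(\Pi^{\NLS}\setminus\Xi_\infty)\le6\gamma'.
\end{equation}
For every $\omega\in\Xi_\infty$ and every $m$ there is $\omega'_m\in\Xi'(c_m)$ that agrees with $\omega$ for $|n|\le\cN(c_m)$. For any such choice, any $I\in\mathcal I_0$ and $0<a\le1$,
\begin{equation}\label{limit}
\lim_{m\to\infty}\ \sup_{t\in\R}\big\|e^{-\ii c_m^2t}\psi^{\KG}_{c_m,\omega_m'}(t)-\varphi^{\NLS}_\omega(t)\big\|_{p-4a}=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
The spaces, the ranges of the parameters, the uniformity in $c$ and the rate in \eqref{conv} are those of \cite{CLW}. Three points in the statements of that paper need to be made precise or corrected.

\textbf{(1)} The operator $V*$ preserves real functions only when $V_n=V_{-n}$, and then \eqref{NLKG} and \eqref{NLKG2} are equivalent. In \cite{CLW} the $V_n$ are independent parameters, and the system analysed is the Hamiltonian system \eqref{NLKG2}, written in Fourier variables. We treat the same system.

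\textbf{(2)} In \cite{CLW} the potential is said to lie in $[0,1]^\Z$, whereas we obtain $V\in[-C\epsilon,1]^\Z$. The lower bound $0$ cannot hold. Suppose a solution of \eqref{NLS} has $z_n(t)=\sqrt{I_n}e^{\ii\omega_nt}(1+o(1))$ uniformly as $\epsilon\to0$, as is the case both here and in \cite{CLW}. Averaging $\dot z_n/(\ii z_n)$ in time gives
\[
V_n=T_n(\omega)-\tfrac32\epsilon\Big(2\sum\nolimits_jI_j-I_n+o(1)\Big),
\]
while $\inf_nT_n(\omega)=0$ for almost every $\omega$. To have $V\in[0,1]^\Z$, it suffices to remove the lowest tenth of each interval in $\Pi(c)$. Then $T_n\ge\frac1{15}$, and the proofs below change only by numerical constants.

\textbf{(3)} The intervals defining $\Pi'(c_m)$ converge to those defining $\Pi^{\NLS}$. So the limit set $\Pi'_\infty$ of \cite{CLW} is $\Pi^{\NLS}$, and \eqref{meas2} is both of the limiting measure estimates stated there. For finite $c$, however, every $\omega'\in\Pi'(c)$ differs from every $\omega\in\Pi^{\NLS}$ at all large $|n|$. This is why $\omega'_m$ appears in \eqref{limit}, and why \eqref{limit} fails for $a=0$.
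\end{remark}

\subsection{Comments and outline of the proof}

Three steps of \cite{CLW} are replaced by simpler ones.

\textbf{(i) The iteration.} In \cite{CLW} the perturbation decreases superlinearly in weighted $\ell^\infty$ norms. These norms need long counting arguments, and the potential is adjusted by the inverse function theorem at each step. We treat the actions and the frequency corrections as formal variables. The weight in a single majorant norm then defines an order of vanishing that is superadditive under brackets. The unwanted terms at step $s$ have order at least $K_s$ for algebraic reasons, and this alone makes them small. The only thing left to estimate is that the Hamiltonian stays bounded.

\textbf{(ii) The limit $c\to\infty$.} In \cite{CLW} the Hamiltonian is split into three parts, which are followed through a second iteration with further norms and a second Diophantine condition. Our recursion takes as input a quartic polynomial and a list of numbers $g(\ell)$ standing for $1/(\omega\cdot\ell)$, and it converges whether or not $g$ comes from a frequency. We join the NLS input to the NLKG input by a complex line and apply the Schwarz lemma.

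\textbf{(iii) The potential.} The factor $\langle n/c\rangle^{-1}$ needed in the frequency shift is carried through all the norms in \cite{CLW}. We recover it at the end by averaging the equation in time.

Several ingredients are borrowed. Writing $|z_n|^2=I_n+J_n$ in complex variables, and bounding divisors without the two largest indices, are due to Bourgain \cite{Bou}. The first inequality of Lemma \ref{lem:weight} is essentially Cong's \cite{Con}. The norm and the projections are modelled on those of \cite{BMP}. In finite dimension, doubling an order of vanishing is Bruno's method \cite{Bru}, and counterterms depending on formal actions appear in \cite{EFK}. The closest model for Section \ref{sec:kam} is the finite-dimensional ``Hamiltonian normal form'' of Garay and van Straten \cite{GvS}, which uses derivations acting on frequency variables and works modulo the square of the action ideal. Frequency matching and the gauge argument of Lemma \ref{lem:gauge} come from \cite{BBG}, and matching only the low modes comes from \cite{CLW}. Replacing $\omega_n-\omega_{n'}$ by its limit in the measure estimate is the usual device for wave equations \cite{Pos96,CY}. We have not seen the argument in (ii) elsewhere.

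Section \ref{sec:ham} writes down the Hamiltonians, and Section \ref{sec:norm} introduces the norm. The normal form is constructed in Section \ref{sec:kam}, and its dependence on the input is studied in Section \ref{sec:dep}. Section \ref{sec:proof} proves Theorems \ref{th1} and \ref{th2}, using the measure estimate of Section \ref{sec:meas}.

\section{Structure of the NLKG Hamiltonian}\label{sec:ham}

Fix $\omega\in\Pi(c)$, write $\lambda_n(V)=\omega_n+\mu_n$, and use $\mu=(\mu_n)$ as the parameter in place of $V$. Both equations then read $\dot z_j=\ii\,\partial_{\bar z_j}(N+\epsilon R)$, where
\begin{equation}\label{NR}
N=\sum_n(\omega_n+\mu_n)z_n\bar z_n,\qquad
R=\sum_{\varsigma_1n_1+\dots+\varsigma_4n_4=0}R_{\mathbf n,\varsigma}\,z_{n_1}^{\varsigma_1}\cdots z_{n_4}^{\varsigma_4}.
\end{equation}
Here $\varsigma_i=\pm$, $z^+=z$ and $z^-=\bar z$. For \eqref{NLKG2} the coefficients are
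\[
R^{\KG}_{\mathbf n,\varsigma}=\tfrac1{16}d_{n_1}d_{n_2}d_{n_3}d_{n_4},\qquad d_n=\Big(\frac{c^2}{\omega_n+\mu_n}\Big)^{1/2}.
\]
Let $R^\infty$ be the polynomial with all coefficients equal to $\frac1{16}$. The polynomial $R^{\NLS}$ of \eqref{NLS} consists of the terms of $R^\infty$ with $\sum\varsigma_i=0$.

For a power series $\phi=\sum\phi_b\mu^b$ put $|\phi|_\tau=\sum|\phi_b|\tau^{|b|}$. This norm is submultiplicative, and $|\phi|_0=|\phi(0)|$. Since $\omega_n\ge c^2\ge1$, the binomial series gives $|d_n|_{1/2}\le\sqrt2$. Hence all three polynomials satisfy
\begin{equation}\label{Rbound}
R_{\mathbf n,\varsigma}\text{ depends only on }\mu_{n_1},\dots,\mu_{n_4},\qquad|R_{\mathbf n,\varsigma}|_{1/2}\le1 .
\end{equation}
We work with $N+R$, and restore $\epsilon$ by scaling in Section \ref{sec:proof}.

\section{The norm of the Hamiltonian}\label{sec:norm}

\subsection{Representation and norm}

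Let $\kappa=K_{s_0+1}$ and
\[
h(n)=\kappa-\ln w_n=\kappa+p\ln\fl n+r\ln^\sigma\fl n .
\]
We take $s_0$ so large that $h(n)\ge32\ln(2+|n|)$ for all $n$.

A \emph{series} is a formal sum $U=\sum_mU_m\,m$, where $m$ runs over the monomials in the variables $I_n,z_n,\bar z_n,y_n,\bar y_n$, and each $U_m$ is a formal power series in finitely many of the $\mu_n$. The $y$'s are spectators. They serve only to store a change of variables in a single series.

The factors of $m$ other than the $I_n$ are called \emph{dynamical}. Let $\nu(m)$ be their number, and $\nu_j(m)$ the number of those with index $j$. The \emph{momentum} of $m$ is the sum of their indices, taken with a minus sign for barred factors. The \emph{mode} $\ell(m)\in\Z^\Z$ is the exponent of $z$ minus the exponent of $\bar z$. Summing over all factors of $m$, with each $I_n$ counted twice, put
\[
S(m)=\sum h(n),\qquad L(m)=\sum\jp n,\qquad x_j(m)=S(m)-2h(j).
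\]
We call $L(m)$ the \emph{length} of $m$. Only finitely many monomials have $S$, or $L$, below a given bound. For a mode we put $L(\ell)=\sum|\ell_n|\jp n$, so that $L(\ell(m))\le L(m)$.

\begin{definition}
A series $H$ is a \emph{Hamiltonian} if each of its monomials $m$ has momentum zero and even $\nu(m)$, and $H_m$ depends only on the $\mu_n$ with $2\jp n\le L(m)$. Its norm is
\[
\|H\|_{\rho,\tau}=\sup_j\sum_m\nu_j(m)\,|H_m|_\tau\,e^{-\rho x_j(m)} .
\]
The \emph{order} of $m$ is $\ord m=\min\{x_j(m):\nu_j(m)>0\}$, or $S(m)$ if $\nu(m)=0$. We write $H\in\cO(K)$ if all monomials of $H$ have order at least $K$.
\end{definition}

The norm ignores the terms that depend only on $I$ and $\mu$. We call such terms \emph{constants}.

\subsection{Some properties of the norm}

\begin{lemma}\label{lem:weight}
Let $m$ have momentum zero and even $\nu(m)$, and let $\nu_j(m)>0$. Delete from $m$ a dynamical factor of index $j$. Among the remaining dynamical factors, delete one whose index $n'$ has the largest modulus. Call the result $m^\flat$. Then
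\[
x_j(m)\ge\tfrac12S(m^\flat),\qquad \nu(m)\le2+x_j(m),\qquad 2\jp j\le L(m)\le2\jp j\,e^{x_j(m)/16}.
\]
\end{lemma}

\begin{proof}
We first show that $h(x+y)\le h(x)+\frac12h(y)$ for $0\le y\le x$. Since $\fl{x+y}\le\fl x+\fl y$, we may assume $y\ge2^{10}$. In that range $h$ is concave and $\ln2y\le1.1\ln y$, so
\[
h(x+y)-h(x)\le h(2y)-h(y)\le(1.1^3-1)h(y)\le\tfrac12h(y).
\]
As the momentum vanishes, $|j|$ is at most $|n'|$ plus the moduli of the dynamical indices of $m^\flat$. Adding these one at a time gives $h(j)\le h(n')+\frac12S(m^\flat)$, which is the first inequality. The second follows because $h\ge2$. Finally, the momentum gives $\jp j\le\jp{n'}+L(m^\flat)$ and $\jp{n'}\le\jp j+L(m^\flat)$. Hence
\[
2\jp j\le L(m)\le2\jp j\big(1+L(m^\flat)\big)\le2\jp j\,e^{S(m^\flat)/32},
\]
where the last step uses $1+\jp n\le e^{h(n)/32}$.
\end{proof}

In particular all orders are nonnegative, so the norm decreases in $\rho$ and increases in $\tau$. Let $\nu H$ denote $H$ with each monomial multiplied by $\nu(m)$. For $0<\delta\le1$ we have $(2+x)e^{-\delta x}\le3/\delta$ on $x\ge0$, and therefore
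\begin{equation}\label{gain}
\|\nu H\|_{\rho+\delta,\tau}\le3\delta^{-1}\|H\|_{\rho,\tau}.
\end{equation}
Directly from the definitions, for any $\delta>0$,
\begin{equation}\label{small}
\|H\|_{\rho+\delta,\tau}\le e^{-\delta K}\|H\|_{\rho,\tau}\qquad\text{if }H\in\cO(K).
\end{equation}

The lemma also shows that a polynomial $R$ as in \eqref{NR} and \eqref{Rbound} is a Hamiltonian in $\cO(\kappa)$. Given the signs and the positions of the two deleted factors, the momentum determines $n'$ from $j$ and $m^\flat$. Thus, for large $s_0$,
\begin{equation}\label{Rnorm}
\|R\|_{1/2,1/2}\le C\Big(\sum_ne^{-h(n)/4}\Big)^2\le C'e^{-\kappa/2}\le1,
\end{equation}
with absolute constants $C,C'$.

The Poisson bracket is $\{U,H\}=\ii\sum_n(\partial_{z_n}U\,\partial_{\bar z_n}H-\partial_{\bar z_n}U\,\partial_{z_n}H)$. Let $K>0$, and let $F$ and $D=\sum_nf_n(I,\mu)z_n\bar z_n$ be Hamiltonians in $\cO(K)$ that do not involve $y,\bar y$. Put
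\begin{equation}\label{X}
X=\{\,\cdot\,,F\}-\sum_nf_n\partial_{\mu_n}.
\end{equation}
This derivation raises $S$ by at least $K$. So $X$ and $e^X$ are defined on all series, each coefficient being a finite sum, and $e^XU$ is obtained from $U$ by substituting $e^Xz$, $e^X\bar z$, $e^X\mu$ for $z,\bar z,\mu$. Since the $f_n$ do not depend on $z,\bar z$, the map $e^X$ preserves the brackets of Hamiltonians.

\begin{lemma}\label{lem:X}
Let $H$ be a Hamiltonian.
\begin{enumerate}
\item $XH$ is a Hamiltonian, and $X\cO(K')\subset\cO(K'+K)$. The terms of length at most $q$ in $XH$ depend only on the terms of length at most $q$ in $F$, $D$ and $H$.
\item For $0<\delta\le1$ and $n\ge0$,
\[
\frac1{n!}\|X^nH\|_{\rho+\delta,\tau/e}\le\Big(\frac e\delta\big(6\|F\|_{\rho,\tau}+3\tau^{-1}\|D\|_{\rho,\tau}\big)\Big)^n\|H\|_{\rho,\tau}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every monomial of $XH$ has the form $m=m'm''/(z_i\bar z_i)$, with $m'$ from $H$ and $m''$ from $F$ or $D$. In the first case $\nu_i(m')\nu_i(m'')>0$. In the second case $m''=I^az_i\bar z_i$ and $H_{m'}$ depends on $\mu_i$. In both cases $2\jp i\le\min\{L(m'),L(m'')\}$, and
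\begin{equation}\label{add}
\begin{gathered}
x_j(m)=x_j(m')+x_i(m'')=x_i(m')+x_j(m''),\\
L(m)=L(m')+L(m'')-2\jp i\ge\max\{L(m'),L(m'')\}.
\end{gathered}
\end{equation}
Moreover $\nu_j(m)\le\nu_j(m')+\nu_j(m'')$ in the first case, and $\nu_j(m)=\nu_j(m')$ in the second. This gives $\ord m\ge\ord m'+\ord m''$, also when $\nu(m)=0$, and (1) follows.

The coefficient of $m$ in $\{m',m''\}$ has modulus at most $\nu_i(m')\nu_i(m'')$. To bound the part of the norm coming from $\nu_j(m')$, use the first expression for $x_j(m)$ and sum over $m''$, then $i$, then $m'$. The other part is symmetric. We obtain $\|\{H,F\}\|\le\|\nu H\|\,\|F\|+\|H\|\,\|\nu F\|$ with any common indices, so by \eqref{gain}
\begin{equation}\label{bracket}
\|\{H,F\}\|_{\rho+\delta,\tau}\le6\delta^{-1}\|H\|_{\rho,\tau}\|F\|_{\rho,\tau}.
\end{equation}
Next, $\sum_i|\partial_{\mu_i}\phi|_{\tau e^{-\delta}}\le(\delta\tau)^{-1}|\phi|_\tau$ for every power series $\phi$. Together with \eqref{add} this gives
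\[
\Big\|\sum_if_i\partial_{\mu_i}H\Big\|_{\rho,\tau e^{-\delta}}\le(\delta\tau)^{-1}\|D\|_{\rho,\tau}\|H\|_{\rho,\tau}.
\]
Apply these two bounds $n$ times with $\delta/n$ in place of $\delta$. The second index stays above $\tau/e$, and $n^n\le e^nn!$. This proves (2).
\end{proof}

\subsection{Expansion at the torus}

Put $J_n=z_n\bar z_n-I_n$, and let $z^\ell$ be the monomial of mode $\ell$ with no factor $I_n$, $y_n$, $\bar y_n$ or $z_n\bar z_n$. A series $H$ without $y,\bar y$ has a unique expansion in the terms $I^aJ^bz^\ell$. Let $H^0$ and $H^1$ be its parts with $|b|=0$ and $|b|=1$, and let $H^{\le1}=H^0+H^1$. Denote by $\fJ$ and $\fJ^2$ the ideals defined by $H^0=0$ and by $H^{\le1}=0$.

For $m=I^a(z\bar z)^bz^\ell$ we have $m^0=I^{a+b}z^\ell$ and
\[
m^{\le1}=I^az^\ell\Big((1-|b|)I^b+\sum_nb_nI^{b-e_n}z_n\bar z_n\Big),
\]
where $e_n$ is the $n$-th unit vector. These monomials have the same $S$, length and mode as $m$, and no larger $\nu_j$. The moduli of their coefficients add up to at most $1+\nu(m)$. Hence both projections preserve Hamiltonians and each $\cO(K)$, and by \eqref{gain}
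\begin{equation}\label{proj}
\|H^{\le1}\|_{\rho+\delta,\tau}\le4\delta^{-1}\|H\|_{\rho,\tau}.
\end{equation}
We write $\widehat H(\ell)$ for the sum of the terms of $H$ with mode $\ell$. By Lemma \ref{lem:weight}, applied to an index $j$ of largest modulus, every Hamiltonian $H$ without $y,\bar y$ satisfies
\begin{equation}\label{tail}
\widehat H(\ell)\in\cO(2K_s)\qquad\text{for }\ell\notin\Lambda_s\cup\{0\}.
\end{equation}

\section{KAM theorem}\label{sec:kam}

\subsection{Derivation of the homological equation}

\begin{definition}
A \emph{datum} is a pair $(R,g)$. Here $R$ is a polynomial as in \eqref{NR} and \eqref{Rbound}, with complex coefficients, and $g$ is a complex function on $\bigcup_s\Lambda_s$ with $|g|\le\eta_s^{-1}$ on $\Lambda_s$ for all $s\ge s_0$.
\end{definition}

If $\omega$ is non-resonant, then $g_\omega(\ell)=1/(\omega\cdot\ell)$ is an admissible choice of $g$.

Given a datum, we set $P_{s_0}=R$ and define Hamiltonians $P_s$ recursively. Let $B_s$ be the sum of the terms of $P_s^{\le1}$ with mode in $\Lambda_s\cup\{0\}$. The part $\widehat B_s(0)$ is a constant plus a Hamiltonian $D_s=\sum_nf_n(I,\mu)z_n\bar z_n$. Put
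\begin{equation}\label{F}
F_s=-\ii\sum_{\ell\in\Lambda_s}\frac{g(\ell)}{1+g(\ell)\,\mu\cdot\ell}\,\widehat B_s(\ell),
\end{equation}
with the fraction expanded in powers of $\mu$. Let $X_s$ be the derivation \eqref{X} built from $F_s$ and $D_s$, and set
\begin{equation}\label{rec}
P_{s+1}=P_s-B_s+\sum_{n\ge1}X_s^n\Big(\frac{P_s}{n!}-\frac{B_s}{(n+1)!}\Big).
\end{equation}

The frequency $\omega$ does not occur in this recursion. When $g=g_\omega$, however, the fraction in \eqref{F} equals $1/((\omega+\mu)\cdot\ell)$. Since $\{m,N\}=\ii\,(\omega+\mu)\cdot\ell(m)\,m$, we then have the homological equation $X_sN=-B_s+\text{const}$, and so
\begin{equation}\label{conj}
e^{X_s}(N+P_s)=N+P_{s+1}+\text{const}.
\end{equation}

\subsection{KAM iteration}

Put $\tau_s=\eta_s^2$, $\rho_{s_0}=\frac12$ and $\rho_{s+1}=\rho_s+6\delta_s$, and abbreviate $\|\cdot\|_{(s)}=\|\cdot\|_{\rho_s,\tau_s}$. Since $\sigma>2$, the $\delta_s$ are summable. We fix $s_0=s_0(\sigma,\gamma')$ so large that the requirements of Section \ref{sec:norm} and Lemma \ref{lem:meas} are met, and that
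\begin{equation}\label{s0}
\begin{gathered}
\sum_{s\ge s_0}\delta_s\le\frac1{24},\qquad\prod_{s\ge s_0}\frac{1+\eta_s}{1-\eta_s}\le2,\qquad\sum_{s\ge s_0}2^{-s}\le\gamma',\\
\eta_s\le\frac{\delta_s^2}{400},\qquad(2+4K_s)\eta_s\le\frac12,\qquad\tau_{s+1}\le\frac{\tau_s}e\qquad(s\ge s_0).
\end{gathered}
\end{equation}
In particular $\rho_s\le\frac34$ for all $s$.

\begin{lemma}[Iterative lemma]\label{lem:it}
For every datum and every $s\ge s_0$,
\begin{equation}\label{orders}
P_s^{\le1}\in\cO(K_s),\qquad P_s^0\in\cO(K_{s+1}),\qquad\|P_s\|_{(s)}\le2 .
\end{equation}
Moreover $\|e^{X_s}H\|_{(s+1)}\le(1-\eta_s)^{-1}\|H\|_{(s)}$ for every Hamiltonian $H$.
\end{lemma}

\begin{proof}
For $s=s_0$, \eqref{orders} follows from $R\in\cO(\kappa)$ and \eqref{Rnorm}. Assume \eqref{orders} up to step $s$, and drop the subscript $s$.

\textbf{Step 1. Orders.} We have $B\in\cO(K)$, so $X$ raises orders by $K$ and \eqref{rec} makes sense. Write $X=X^0+X^1$, where $X^i$ is built from $B^i$, and let $G=P-P^{\le1}\in\fJ^2$. By \eqref{tail} and \eqref{rec},
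\[
P_{s+1}\equiv G+X^1G+X^0G\quad\text{modulo }\cO(2K)=\cO(K_{s+2}).
\]
By the Leibniz rule $X^0G\in\fJ$. Also $X^0G\in\cO(K_{s+1})$, because $B^0\in\cO(K_{s+1})$. The bracket with $J_n$ multiplies each term $I^aJ^bz^\ell$ by a number, so $X^1J_n\in\fJ$, and hence $X^1G\in\fJ^2$. Therefore $P_{s+1}^{\le1}\in\cO(K_{s+1})$ and $P_{s+1}^0\in\cO(K_{s+2})$.

\textbf{Step 2. Norms.} By \eqref{small} and \eqref{proj},
\[
\|B\|_{\rho+5\delta,\tau}\le\eta^4\|P^{\le1}\|_{\rho+\delta,\tau}\le4\delta^{-1}\eta^4\|P\|_{(s)}\le\eta\|P\|_{(s)} .
\]
For $\ell\in\Lambda_s$ we have $|\ell|\le2+4K$, so $|g(\ell)\mu\cdot\ell|_\tau\le\frac12$, and the fraction in \eqref{F} has norm at most $2/\eta$. With indices $(\rho+5\delta,\tau)$ it follows that
\[
\frac e\delta\big(6\|F\|+3\tau^{-1}\|D\|\big)\le\frac{15e}{\delta\eta^2}\|B\|\le\frac{120e\,\eta^2}{\delta^2}\le\eta .
\]
Lemma \ref{lem:X} now gives $\|X^nH\|_{(s+1)}\le n!\,\eta^n\|H\|_{\rho+5\delta,\tau}$. This proves the bound on $e^XH$. By \eqref{rec} it also gives $\|P_{s+1}\|_{(s+1)}\le\frac{1+\eta}{1-\eta}\|P\|_{(s)}$, and then $\|P_{s+1}\|_{(s+1)}\le2$ by \eqref{s0}.
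\end{proof}

\subsection{KAM theorem}

Since $K_s\to\infty$, each coefficient of $P_s$ is eventually independent of $s$. The same is true of $e^{X_s}\cdots e^{X_{s_0}}U$ for any series $U$. Call the limits $P_\infty$ and $AU$. The map $A$ fixes $I,y,\bar y$, acts by substituting $Az,A\bar z,A\mu$, and preserves the brackets of Hamiltonians. It is recorded by its value on the Hamiltonian
\[
Z=\sum_j(\bar y_jz_j+\mu_jy_j\bar y_j),\qquad\|Z\|_{(s_0)}\le3 .
\]

\begin{theorem}[KAM theorem]\label{KAM}
For every datum, $P_\infty\in\fJ^2$, $\|P_\infty\|_{3/4,0}\le2$, and for each $j$,
\begin{equation}\label{Abound}
\sum_m|(Az_j)_m|_0\,e^{-\frac34(S(m)-h(j))}\le6,\qquad\sum_m|(A\mu_j)_m|_0\,e^{-\frac34S(m)}\le6 .
\end{equation}
All monomials of $Az_j-z_j$ have degree at least $3$, and those of $A\mu_j-\mu_j$ degree at least $2$, where $I_n$ has degree $2$.

If $R$ is real and $g=g_\omega$, then $A$ commutes with complex conjugation, $A(N+R)=N+P_\infty+\text{\rm const}$, and
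\begin{equation}\label{inv}
\{Az_j,N+P_\infty\}=\ii(\omega_j+A\mu_j)Az_j+\ii(\partial_{\bar z_j}R)(Az,A\bar z,A\mu).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:it} and Fatou's lemma give the claims on $P_\infty$ and the bound $\|AZ\|_{3/4,0}\le6$. This bound contains \eqref{Abound}. The monomials of $AZ-Z$ have positive order, so they are not quadratic. Their degree is even, hence at least $4$.

If $R$ is real and $g=g_\omega$, then all $F_s$ and $D_s$ are real, because $g_\omega$ is real and odd. Equation \eqref{conj} gives the formula for $A(N+R)$. Finally, \eqref{inv} is the coefficient of $\bar y_j$ in the identity $\{AZ,A(N+R)\}=A\{Z,N+R\}$.
\end{proof}

\section{Dependence on the datum}\label{sec:dep}

In this section $4\le c<\infty$, so that $\cN\le c/2$. We fix $\omega'\in\Gamma(c)-c^2$ and $\omega\in\Gamma(\infty)$ with $\widetilde\omega'=\widetilde\omega$. Let $A^{\KG}$ and $A^{\NLS}$ be the maps given by the data $(R^{\KG},g_{\omega'+c^2})$ and $(R^{\NLS},g_\omega)$. Define $g^0(\ell)=g_\omega(\ell)$ if $\alpha(\ell)=0$, and $g^0(\ell)=0$ otherwise.

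\begin{lemma}\label{lem:gauge}
The datum $(R^\infty,g^0)$ also produces $A^{\NLS}$. Every monomial of $A^{\NLS}z_j$ has $\alpha(\ell(m))=1$.
\end{lemma}

\begin{proof}
Suppose that $P_s$ for $(R^{\NLS},g_\omega)$ is the part with $\alpha=0$ of $P_s$ for $(R^\infty,g^0)$. This is true for $s=s_0$. Then the two data give the same $F_s$ and $D_s$, and these contain only terms with $\alpha=0$. So $X_s$ is the same for both and preserves $\alpha$. By \eqref{rec} the assumption holds for $s+1$.
\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $\Delta_{j,m}$ be the coefficient of $m$ in $A^{\KG}z_j-A^{\NLS}z_j$ at $\mu=0$. For $1\le q\le\cN$ and every $j$,
\[
\sum_{m:\,L(\bar y_jm)\le q}|\Delta_{j,m}|\,e^{-\frac34(S(m)-h(j))}\le\frac{24q^2}{c^2}.
\]
\end{lemma}

\begin{proof}
For $t\in\mathbb C$ define $(R^t,g^t)$ as follows. On monomials and modes of length at most $q$, set
\[
R^t=R^\infty+t(R^{\KG}-R^\infty),\qquad g^t=g^0+t(g_{\omega'+c^2}-g^0).
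\]
On all others, set $R^t=R^\infty$ and $g^t=g^0$. We claim that $(R^t,g^t)$ is a datum for $|t|\le t_*=c^2/(2q^2)$. Note that $t_*\ge1$.

For $|n|\le\cN$ we have $d_n=(1+(\omega_n+\mu_n)/c^2)^{-1/2}$ and $|\omega_n+\mu_n|_{1/2}\le\jp n^2$. On a monomial of length at most $q$, therefore,
\[
|d_{n_1}d_{n_2}d_{n_3}d_{n_4}-1|_{1/2}\le(1-q^2/c^2)^{-1/2}-1\le q^2/c^2,
\]
and $R^t$ satisfies \eqref{Rbound}. If $L(\ell)\le q$, then $(\omega'+c^2)\cdot\ell=c^2\alpha(\ell)+\omega\cdot\ell$ and $|\omega\cdot\ell|\le q^2\le c^2/2$. So either $\alpha(\ell)=0$ and $g^t(\ell)=g_\omega(\ell)$, or $\alpha(\ell)\ne0$ and $|g^t(\ell)|\le2|t|/c^2\le1$. This proves the claim.

Let $A^t$ be the corresponding map. The projections preserve length. By Lemma \ref{lem:X}(1) and induction on $s$, the terms of length at most $q$ in $A^tZ$ depend only on the part of the datum of length at most $q$. Hence they agree with those of $A^{\KG}Z$ at $t=1$ and, by Lemma \ref{lem:gauge}, with those of $A^{\NLS}Z$ at $t=0$.

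At $\mu=0$, each of these finitely many coefficients is obtained from the datum by finitely many additions and multiplications, so it is a polynomial in $t$. By \eqref{Abound}, the coefficients of the monomials $\bar y_jm$ form a vector of weighted $\ell^1$ norm at most $6$ on the disc $|t|\le t_*$. By the Schwarz lemma its values at $t=1$ and $t=0$ differ by at most $12/t_*$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{th1}}

The measure estimate follows from Lemma \ref{lem:meas} and \eqref{s0}. Let $\omega\in\Gamma(c)$, and apply Theorem \ref{KAM} to $(R,g_\omega)$ with $R=R^{\KG}$ or $R=R^{\NLS}$.

\textbf{Step 1. The torus.} Put $\vartheta=2e^\kappa\sqrt\epsilon$, and take $\epsilon_*$ so small that $12\vartheta^2\le\frac1{10}$. On the complex polydisc $|z_n|,|\bar z_n|\le2w_n$, $|I_n|\le4w_n^2$, a monomial of degree $k$ satisfies
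\begin{equation}\label{eval}
|m(\sqrt\epsilon z,\sqrt\epsilon\bar z,\epsilon I)|\le\vartheta^ke^{-S(m)}=2\sqrt\epsilon\,\vartheta^{k-1}w_j\,e^{-(S(m)-h(j))}\quad\text{for every }j.
\end{equation}
Evaluating at $(\sqrt\epsilon z,\sqrt\epsilon\bar z,\epsilon I)$ and $\mu=0$, define
\[
\Phi_j(z;I)=\epsilon^{-1/2}Az_j,\qquad M_j(I)=A\mu_j,\qquad G(z;I)=\epsilon^{-1}P_\infty,
\]
where the constants of $P_\infty$ are dropped. By Theorem \ref{KAM} and \eqref{eval}, these series converge absolutely on the polydisc, and
\begin{equation}\label{near}
|\Phi_j-z_j|\le12\vartheta^2w_j,\qquad|M_j|\le6\vartheta^2,\qquad|\partial_{\bar z_j}G|\le4w_j .
\end{equation}
By Cauchy's estimate, $\Phi(\cdot\,;I)$ and $z\mapsto\Phi(z;|z|^2)$ differ from the identity by $O(\epsilon)$ in $C^1$ on the unit ball of $\mathfrak B_p$. For small $\epsilon$ they are therefore diffeomorphisms onto their images. The first is canonical because $A$ preserves brackets. The second shows that
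\[
\Psi_{c,\omega}(\theta,I)=\Phi\big((\sqrt{I_n}e^{\ii\theta_n})_n;I\big)
\]
is an embedding. Item (1) follows from \eqref{near}.

Define the real potential $V$ by $\lambda_n(V)=\omega_n+M_n(I)$, and evaluate \eqref{inv} in the same way. Its right side converges absolutely by \eqref{Rbound} and \eqref{near}. So does $\{Az_j,P_\infty\}$, by \eqref{bracket}, and hence so does the remaining term $\{Az_j,N\}$. That term is the termwise derivative of $\Phi_j$ along the rotation $z_n\mapsto e^{\ii\omega_nt}z_n$. Thus \eqref{inv} says that $\Phi$ carries the vector field of $\sum\omega_n|z_n|^2+G$ to that of our equation with potential $V$.

Since $P_\infty\in\fJ^2$, its first derivatives in $z,\bar z$ lie in $\fJ$. They vanish on $\mathcal T=\{|z_n|^2=I_n\ \forall n\}$, so the flow on $\mathcal T$ is the rotation with frequency $\omega$. This proves (2) and the normal form in (3).

\textbf{Step 2. Linear stability.} Let $Y=\ii\,\partial_{\bar z}G$, whose differential is bounded on $\mathcal T$ by \eqref{near}. Write a variation along an orbit $z(t)\in\mathcal T$ as $z_n(t)(\xi_n+\ii\zeta_n)$, with $\xi,\zeta$ real and bounded. The linearized equation is
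\[
\dot\xi_n+\ii\dot\zeta_n=z_n^{-1}\,dY_n(z)[z\xi+\ii z\zeta].
\]
Since $Y$ vanishes on $\mathcal T$, we have $dY(z)[\ii z\zeta]=0$. Since $2\operatorname{Re}(\bar z_nY_n)=\{J_n,G\}$ comes from a series in $\fJ^2$, the right side is purely imaginary. Hence $\dot\xi=0$ and $\|\dot\zeta\|_\infty\le C\|\xi\|_\infty$, which completes (3).

\textbf{Step 3. The potential.} For $c=\infty$ we have $V_j-T_j=2M_j=O(\epsilon)$. Let $c<\infty$. At $\mu=M$, the number $d_n^2$ is within a factor $2$ of $c^2/\Omega(n)$. Each term of $\partial_{\bar z_j}R^{\KG}$ contains $d_j$ and a factor $d_n$ with $|n|\ge|j|/3$, and then $d_n\le Cd_j$. So the first inequality of Lemma \ref{lem:weight}, used as in \eqref{Rnorm}, gives
\[
|\partial_{\bar z_j}R^{\KG}|\le Cd_j^2w_j\qquad\text{on }\mathcal E .
\]
Along the solution $\psi(t)=\Psi_{c,\omega}(\omega t,I)$, the quantity $\psi_j(t)e^{-\ii\omega_jt}$ stays within $w_j/10$ of $\sqrt{I_j}$, so its logarithm is bounded. Consequently the time average of
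\[
\frac{\dot\psi_j}{\ii\psi_j}=\omega_j+M_j+\epsilon\,\frac{\partial_{\bar z_j}R^{\KG}}{\psi_j}
\]
equals $\omega_j$. Hence $|M_j|\le C\epsilon c^2/\Omega(j)$, and
\[
|V_j-T_j|=c^{-2}|M_j|\,(2\omega_j+M_j)\le C\epsilon .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th2}}

\textbf{Step 1. Approximation for all times.} Let $\omega'$ and $\omega$ be as in Section \ref{sec:dep}. By \eqref{eval}, the $j$-th coordinate of $e^{-\ii c^2t}\psi^{\KG}_{c,\omega'}(t)-\varphi^{\NLS}_\omega(t)$ has modulus at most
\[
2w_j\sum_me^{-x}\,\Big|(A^{\KG}z_j)_m\,e^{\ii(\omega'\cdot\ell+c^2\alpha(\ell)-c^2)t}-(A^{\NLS}z_j)_m\,e^{\ii\omega\cdot\ell\,t}\Big| .
\]
Here $\ell=\ell(m)$, $x=S(m)-h(j)=x_j(\bar y_jm)$, and the coefficients are taken at $\mu=0$. By \eqref{Abound} this expression is at most $24w_j$.

To improve the bound, group the terms according to $q=L(\bar y_jm)$. Lemma \ref{lem:weight} gives $e^{-x}\le e^{-3x/4}(2\jp j/q)^4$. If $q\le\cN$, then $\omega'\cdot\ell=\omega\cdot\ell$. By Lemma \ref{lem:gauge}, either $(A^{\NLS}z_j)_m=0$, or $\alpha(\ell)=1$ and the two phases coincide. In both cases the modulus equals $|\Delta_{j,m}|$. Using Lemma \ref{lem:schwarz} for $q\le\cN$ and \eqref{Abound} for $q>\cN$, we get the bound
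\[
2w_j(2\jp j)^4\Big(\sum_{q\le\cN}\frac{24}{q^2c^2}+\frac{12}{\cN^4}\Big)\le Cw_j\fl j^4c^{-3/2}.
\]
The smaller of our two bounds is at most $Cw_j(\fl j^4c^{-3/2})^a$. This is \eqref{conv}, and \eqref{limit} follows from it.

\textbf{Step 2. Common frequencies.} Let $\Gamma'=\Gamma(c)-c^2$. The sets $\Gamma'$ and $\Gamma(\infty)$ are compact in the product topology, so their projections are measurable. Put
\[
\Xi'(c)=\{\omega'\in\Gamma':\widetilde\omega'\in\widetilde\Gamma(\infty)\},\qquad
\Xi^{\NLS}(c)=\{\omega\in\Gamma(\infty):\widetilde\omega\in\widetilde\Gamma'\}.
\]
Both sets project onto $\widetilde\Gamma'\cap\widetilde\Gamma(\infty)$.

We have $\frac{n^2}2-\frac{n^4}{8c^2}\le\Omega(n)-c^2\le\frac{n^2}2$ and $\frac13-\frac{n^2}{6c^2}\le l_n\le\frac13$. So the $n$-th interval of $\Pi'(c)$ contains that of $\Pi^{\NLS}$, except for a top part of relative length at most $n^4/c^2$. For $0<|n|\le c^{3/8}$ and $c\ge\epsilon^{-1/2}$,
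\[
n^4/c^2\le\beta_n:=\min\{\epsilon n^4,|n|^{-4/3}\},
\]
and $\sum_{n\neq0}\beta_n\le\gamma'$ if $\epsilon_*$ is small. Hence there is a set $\Pi^\circ\subset\Pi^{\NLS}$ of measure at least $1-\gamma'$, independent of $c$, such that $\widetilde\omega\in\widetilde\Pi'(c)$ for all $\omega\in\Pi^\circ$ and all $c\ge\epsilon^{-1/2}$.

Let $\mathbb P$ and $\mathbb P'$ be the uniform probability measures on $\widetilde\Pi^{\NLS}$ and $\widetilde\Pi'(c)$. Since $l_n\le\frac13$, we have $\mathbb P\le\mathbb P'$ on $\widetilde\Pi'(c)$, and this set has $\mathbb P$-measure at least $1-\gamma'$. Thus $|\mathbb P(W)-\mathbb P'(W)|\le\gamma'$ for every Borel set $W$. It follows that
\[
\meas(\Pi^{\NLS}\setminus\Xi^{\NLS}(c))\le\gamma'+\big(1-\mathbb P(\widetilde\Gamma')\big)\le2\gamma'+\big(1-\mathbb P'(\widetilde\Gamma')\big)\le3\gamma'.
\]
The bound for $\Xi'(c)$ is symmetric, and \eqref{meas1} is proved.

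\textbf{Step 3. The sequence $c_m$.} Let $U(c)=(\widetilde\Gamma(\infty)\cap\widetilde\Pi'(c))\setminus\widetilde\Gamma'$, and let $E_s(c)$ and $Q_s$ be as in Section \ref{sec:meas}. Conditionally on any low part in $U(c)$, the union of the $E_s(c)$, $s\ge s_0$, has measure $1$. By Lemma \ref{lem:meas}(2), the scales with $4Q_s^2\le\cN$ contribute at most $\gamma'\le\frac12$ to this.

The remaining scales have $c^{3/8}\le5Q_s^2$, hence $c\le Q_s^6$. By Lemma \ref{lem:meas}(1), their union has unconditional measure at most $\gamma'/c$. Fubini's theorem now gives
\[
\mathbb P(U(c))\le\mathbb P'(U(c))\le2\gamma'/c .
\]
A frequency $\omega\in\Gamma(\infty)\cap\Pi^\circ$ lies outside $\Xi^{\NLS}(c_m)$ only if its low part is in $U(c_m)$. Therefore
\[
\meas(\Pi^{\NLS}\setminus\Xi_\infty)\le2\gamma'+2\gamma'\sum_mm^{-2}\le6\gamma',
\]
which is \eqref{meas2}. The frequencies $\omega_m'$ exist because $\widetilde\Xi'(c_m)=\widetilde\Xi^{\NLS}(c_m)$. \qed

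\section{Measure estimate}\label{sec:meas}

Put $Q_s=8K_se^{2\sqrt{K_s}}$ and
\[
E_s(c)=\{\omega\in\Pi(c):|\omega\cdot\ell|<\eta_s\text{ for some }\ell\in\Lambda_s\}.
\]

\begin{lemma}\label{lem:meas}
The following holds for all $s$ larger than a number depending only on $\sigma$.
\begin{enumerate}
\item $\meas E_s(c)\le2^{-s}Q_s^{-6}$ for every $c\in[1,\infty]$.
\item Let $4Q_s^2\le\cN\le c/2<\infty$, and let $\omega^\infty\in\Pi^{\NLS}\setminus E_s(\infty)$ satisfy $\widetilde\omega^\infty\in\widetilde\Pi'(c)$. Then the same bound holds for the measure of $E_s(c)$ conditioned on $\omega_n=c^2+\omega^\infty_n$ for $|n|\le\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the subscript $s$. Up to a sign, each $\ell\in\Lambda_s$ can be written without cancellation as $\ell=e_n\pm e_{n'}+\ell'$, where $|n|=n_1^*(\ell)$ and $|n'|=n_2^*(\ell)$. The \emph{tail} $\ell'$ satisfies $\sum_k|\ell'_k|\ln^\sigma\fl k\le4K$, and hence $L(\ell')\le Q$.

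\textbf{Step 1. The number of tails.} For any $\beta>0$, this number is at most
\[
e^{4K\beta}\prod_{k\in\Z}\ \sum_{i\in\Z}e^{-\beta|i|\ln^\sigma\fl k}=e^{4K\beta}\prod_{k\in\Z}\Big(1+\frac2{e^{\beta\ln^\sigma\fl k}-1}\Big).
\]
Take $\beta=2(\ln\sqrt K)^{1-\sigma}$. The factors with $|k|>\sqrt K$ are at most $1+2/(k^2-1)$, and the others are at most $1+2/\beta\le K$. So there are at most $\exp(C_\sigma Ks^{1-\sigma})$ tails.

Since $\sigma>2$, both $Ks^{1-\sigma}$ and $\ln Q$ are $o(\delta K)=o(\ln\eta^{-1})$. It therefore suffices to show that each tail contributes measure at most $CQ^7\eta^{1/2}$. We may also assume $\eta^{-1/2}\ge4Q^2$.

\textbf{Step 2. A fixed tail.} Let $b=\sum k\ell_k'$, so that $|b|\le Q$ and $n\pm n'+b=0$. Call $\ell$ \emph{resonant} if $|\omega\cdot\ell|<\eta$. Since $0\le\omega_k-\Omega(k)\le\frac13$, resonance forces
\begin{equation}\label{nec}
|\Omega\cdot\ell|\le Q,\qquad\text{where }\Omega\cdot\ell=\sum_k\ell_k\Omega(k).
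\end{equation}
We use the bounds $\min\{c,x\}/\sqrt2\le\Omega'(x)\le c$ for $x\ge0$, and $l_k\ge1/(3\jp k)$. For $c<\infty$ we also use $\Omega(k)\le c^2\jp k$ and $0\le\Omega(k)-c^2\le k^2/2$.

\textbf{Case 1: $\ell=e_n+e_{n'}+\ell'$.} The function $\Omega(x)+\Omega(x+b)$ is monotone, with slope of modulus at least $1$, on each of the half-lines $|x|\ge Q+1$. So \eqref{nec} holds for at most $7Q$ values of $n$. For these $l_n\ge1/(6Q)$: this is clear for $c=\infty$, and otherwise \eqref{nec} gives $\Omega(n)\le2c^2Q$. Integrating in $\omega_n$ alone, each such $\ell$ is resonant with probability at most $12Q\eta$. The total is at most $84Q^2\eta$.

\textbf{Case 2: $\ell=e_n-e_{n'}+\ell'$.} Here $n\ne n'$, so $b\neq0$ and $\ell'\ne0$. Choose $k$ with $\ell'_k\ne0$; then $l_k\ge1/(3Q)$. Integrating in $\omega_k$, we see that all $\ell$ with $|n|\le\eta^{-1/2}$ contribute at most $18Q\eta^{1/2}$ together. It remains to treat $|n|>\eta^{-1/2}$. Note that whenever $|n|\ge4Q^2$ we have $|n|-|n'|=|b|$ and $|n'|\ge\max\{3Q^2,|n|/2\}$.

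\emph{Subcase 2.1: $3Q^2\le c\le\infty$.} We claim that no $\ell$ with $|n|\ge4Q^2$ is resonant. Indeed,
\[
2Q^2\le\Omega(n)-\Omega(n')\le cQ .
\]
If $c=\infty$ or $\alpha(\ell')=0$, then $|\Omega\cdot\ell'|\le Q^2/2$, so $|\Omega\cdot\ell|\ge\frac32Q^2$. Otherwise $|\Omega\cdot\ell|\ge c^2-cQ-Q^2/2>Q$. In both cases \eqref{nec} fails.

\emph{Subcase 2.2: $c<3Q^2$.} For $i\ne0$ we have $0\le\omega_i-c|i|\le c^3/|i|$. So for $|n|>\eta^{-1/2}$,
\[
\big|\omega_n-\omega_{n'}-c|b|\big|\le c^3/|n'|\le54Q^6\eta^{1/2}.
\]
Every such resonance therefore implies the single inequality $\big|\omega\cdot\ell'+c|b|\big|\le55Q^6\eta^{1/2}$. Integrating in $\omega_k$, this has probability at most $330Q^7\eta^{1/2}$. Part (1) is proved.

\textbf{Step 3. The conditional bound.} If $|n|\le\cN$, then
\[
\omega\cdot\ell=c^2\alpha(\ell)+\omega^\infty\cdot\ell,\qquad\eta\le|\omega^\infty\cdot\ell|\le\cN^2+1+Q^2\le c^2/2,
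\]
so $\ell$ is not resonant. If $|n|>\cN$, Case 2 gives no resonance by Subcase 2.1. The estimate in Case 1 used only the variable $\omega_n$, which is not conditioned. Part (2) follows.
\end{proof}

\end{document}
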